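\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{condition}[thm]{Condition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\del}{\delta}
\newcommand{\Del}{\Delta}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Sig}{\Sigma}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ycal}{\mathcal{Y}}
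\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\tbf}{\mathbf{t}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\zbf}{\mathbf{z}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Mixed character sums at forms: arbitrary moduli]{Burgess bounds for short mixed character sums evaluated at forms: arbitrary moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound short mixed character sums in $n\geq 2$ dimensions, in which a primitive character modulo $q$ is evaluated at an admissible form and the phase is a real polynomial. For prime $q$, a power saving was known on cubes of side $q^{\be_n+\kappa}$, where $\be_n=1/2-1/(2(n+1))$. We prove a power saving for every modulus $q$, and already on cubes of side $(P_1P_2P_3)^{\be_n}q^{\kappa}$, where $P_1,P_2,P_3$ are the three largest prime factors of $q$. For prime $q$ we also prove an explicit bound. Its saving decays like $d^{-2}$ rather than $d^{-n-1}$ in the degree $d$ of the phase, and it lowers the threshold for boxes with unequal sides and for special forms, such as diagonal ones. All estimates are uniform in the order of the character.
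\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a primitive Dirichlet character modulo an integer $q$. Given a form $F\in\Z[x_1,\ldots,x_n]$ of degree $D\geq1$ and a polynomial $g\in\R[x_1,\ldots,x_n]$ of degree at most $d$, set
\[
S(F,g;\Nbf,\Hbf)=\sum_{\xbf\in(\Nbf,\Nbf+\Hbf]}e(g(\xbf))\chi(F(\xbf)).
\]
Here $\Nbf\in\Z^n$, the $H_i$ are positive integers, and $\xbf$ runs over the integer points with $N_i<x_i\leq N_i+H_i$. We seek to save a power of $q$ over the trivial bound $\|\Hbf\|=H_1\cdots H_n$, uniformly in $\Nbf$ and $g$, on boxes that are as small as possible.

For $n=1$ and $F(x)=x$ this is the problem treated by Burgess \cite{Bur57,Bur63} and, with a phase, by Heath-Brown and Pierce \cite{HBP15}. In higher dimensions, Pierce and Xu \cite{PieXu20} introduced the following class of forms.

\begin{condition}[$(\Del,p)$-admissible]\label{cond}
Let $p$ be prime and $\Del\geq2$. Suppose that $F$ is nonzero modulo $p$, and factor it over $\F_p$ as $G^{\Del}F_0$, where every irreducible factor of $F_0$ has multiplicity less than $\Del$. We call $F$ $(\Del,p)$-admissible if no invertible linear substitution over $\F_p$ makes $F_0$ independent of a variable.
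\end{condition}

Suppose that $q$ is prime, $\chi$ has order $\Del$, $F$ is $(\Del,q)$-admissible and $\Hbf=(H,\ldots,H)$. Pierce \cite{Pie21} proved that
\begin{equation}\label{Pierce}
|S(F,g;\Nbf,\Hbf)|\ll H^{n-\frac{n+1}{2r}}q^{\frac{n}{4r}+\frac{1}{4r(\Theta-M)}+\ep},
\qquad \Theta=\left\lfloor\frac{r-1}{n-1}\right\rfloor,\quad M=\frac{dn}{n+1}\binom{n+d}{n},
\end{equation}
whenever $\Theta>M$ and $H<q^{1/2+1/(4(\Theta-M))}$, with an implied constant that may depend on $\Del$. For any $\kappa>0$ this saves a power of $q$ once $H\geq q^{\be_n+\kappa}$, where
\[
\be_n=\frac12-\frac{1}{2(n+1)}.
\]

Our main result removes the hypothesis that $q$ is prime, and shows that only the three largest prime factors of $q$ affect the threshold. List the prime factors of $q$ with multiplicity as $P_1\geq P_2\geq\cdots$, and put $P_j=1$ if there are fewer than $j$ of them. Define
\begin{equation}\label{H_dfn}
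\Hcal_n(q)=\min\Big\{P_1,\ \ \max\big(P_2,\,P_1^{\be_n}P_2^{\frac1{n+1}}\big),\ \ (P_1P_2)^{\be_n}P_3^{\frac1{n+1}}\Big\}.
\end{equation}
For $n\geq2$ we have $1/(n+1)\leq\be_n$, so that
\[
\Hcal_n(q)\leq(P_1P_2P_3)^{\be_n}\leq q^{\be_n}.
\]
Write $\chi=\prod_{p\mid q}\chi_p$, with $\chi_p$ a primitive character modulo a power of $p$, and let $\Del_p$ be the order of $\chi_p$.

\begin{thm}\label{thm_all}
Fix $n\geq2$, $d,D,p_0\geq1$ and $\kappa>0$. There exists $\del=\del(n,d,\kappa)>0$ with the following property. Let $q$ be any positive integer and let $\chi$ be a primitive character modulo $q$. Let $F\in\Z[x_1,\ldots,x_n]$ be a form of degree $D$ that is $(\Del_p,p)$-admissible for every prime $p\mid q$ with $p>p_0$. Then for every real polynomial $g$ of degree at most $d$, every $\Nbf$, and $\Hbf=(H,\ldots,H)$ with $H\geq\Hcal_n(q)q^{\kappa}$,
\[
|S(F,g;\Nbf,\Hbf)|\ll H^nq^{-\del}.
\]
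In particular this holds for all $H\geq q^{\be_n+\kappa}$. The implied constant depends only on $n,d,D,p_0,\kappa$.
\end{thm}

\noindent\emph{Remark:} Suppose that $F$ is squarefree over $\mathbb{Q}$ and that no invertible rational linear substitution makes it independent of a variable. Both properties persist modulo all large primes. For a suitable $p_0=p_0(F)$, the theorem therefore applies to every modulus and every primitive character.

\smallskip

The threshold lies below $q^{\be_n}$ by a power of $q$ unless $P_1P_2P_3=q^{1-o(1)}$. If $P_1\leq q^{1/2}$ and $P_2\leq q^{1/4}$, as happens for a positive proportion of moduli, then $\Hcal_n(q)\leq q^{1/4}$ in every dimension.

Our second result concerns the explicit bound (\ref{Pierce}). Let $q$ be prime, let $\chi$ have order $\Del$, and let $F_0$ be as in Condition \ref{cond}. In place of admissibility we assume only that $F_0$ has degree $D_1\geq1$ in $x_1$. Define $b$ by
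\begin{equation}\label{b_dfn}
F_0(x_1+t,x_2,\ldots,x_n)=\sum_{i=0}^{D_1}c_i(\xbf)t^i,\qquad
b=\trdeg_{\F_q}\F_q\Big(\frac{c_0}{c_{D_1}},\ldots,\frac{c_{D_1-1}}{c_{D_1}}\Big).
\end{equation}
Thus $b$ counts the parameters on which the restrictions of $F_0$ to lines parallel to the first axis depend, up to scalars. Always $1\leq b\leq\min(n,D_1)$.

\begin{thm}\label{thm_prime}
Fix $n\geq2$ and $d,D\geq1$. Let $q$ be prime and let $\chi$ be a non-principal character modulo $q$. Let $F$ be a form of degree $D$ for which $F_0$ involves $x_1$, and let $g$ be a real polynomial of degree at most $d$. For an integer $r\geq1$ put
\[
\Xi=\left\lfloor\frac rb\right\rfloor-M_1,\qquad M_1=\frac{d(d+1)}2.
\]
If $\Xi\geq1$ and $\Hbf=(H,\ldots,H)$ with $H\leq q^{1/2+1/(4\Xi)}$, then for every $\ep>0$,
\begin{equation}\label{prime_ineq}
|S(F,g;\Nbf,\Hbf)|\ll H^{n-\frac{b+1}{2r}}q^{\frac b{4r}+\frac1{4r\Xi}+\ep}.
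\end{equation}
The implied constant depends only on $n,d,D,r,\ep$.
\end{thm}

There are three gains, which we quantify in \S\ref{sec_quant}. First, the loss $M\asymp_n d^{n+1}$ caused by the phase is replaced by $d(d+1)/2$. Second, the threshold $\be_n$ is replaced by $\be_b$. For instance, if $2\leq D<q$ then $x_1^D+\cdots+x_n^D$ has $b=2$, and so has threshold $q^{1/3}$ in every dimension. Third, the proof applies to boxes with unequal sides $H_i\leq q^{1/2}$. For every admissible form it gives a power saving when
\begin{equation}\label{unequal}
\|\Hbf\|H_{\max}\geq q^{n/2+\kappa}.
\end{equation}
The condition in \cite{PieXu20}, for $g=0$, has the shortest side in place of the longest side $H_{\max}$.

One case is not improved. For prime $q$, a cube, and a form with $b=n$, our threshold is still $q^{\be_n}$. The question of Pierce and Xu whether $q^{1/4+\kappa}$ suffices there is not settled here.

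Lower thresholds are known for special forms. For prime moduli and $g=0$, Bourgain and Chang \cite{BouCha10} and Chu \cite{Chu25} reach $q^{1/4+\kappa}$ for classes of forms that split into linear factors. Chu \cite{Chu26} goes below $q^{1/4}$ for certain polynomials, including diagonal ones, when $n$ is large in terms of the degree. Mixed sums with $F=x_1\cdots x_n$ are treated in \cite{Pie16}. For odd squarefree moduli, Heath-Brown \cite{HB16} reaches $q^{1/4+\kappa}$ for binary quadratic forms. In one variable, very short sums to moduli with only small prime factors have been bounded by Postnikov \cite{Pos56}, Graham and Ringrose \cite{GraRin90} and Chang \cite{Cha14}, among others.

\subsection{Method of proof}
For Theorem \ref{thm_all} we combine the Burgess method with the $q$-analogue of van der Corput differencing \cite{HB78,GraRin90}. Differencing removes the phase, and also every power of every prime that is somewhat smaller than $H$. It replaces $F$ by an inhomogeneous rational function, to which the Burgess method does not apply. However, if all the differences are multiples of a common integer $\lam$, then the new function is homogeneous in $(\xbf,\lam)$, and $\lam$ can serve as the Burgess variable. At most two prime factors of $q$ survive. So the complete sums that we meet are modulo $p$ or $p^2$, and the usual difficulty with cubes does not arise.

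For Theorem \ref{thm_prime} we shift only the first variable, so that only the one-dimensional Vinogradov system occurs. As in \cite{Chu26}, the resulting short sums are indexed by the coefficients of a polynomial in the shift. We complete the sum over the $b$-dimensional variety on which these coefficients lie.

In both proofs the complete sums are stratified by the moment method of Xu \cite{Xu20}, who credits the underlying idea to Larsen. Shifting by a product goes back to Vinogradov and Karatsuba; see \cite{FI93}.

We write $\E$ for an average, $e_m(x)=e(x/m)$, and $\partial_{\vbf}$ for the derivative in the direction $\vbf$. The expression $\partial_{\vbf}\log R$ means the rational function $(\partial_{\vbf}R)/R$. Intervals of summation consist of integers.

\section{Stratification of the complete sums}\label{sec_strat}

\subsection{Two results from the literature}
We use the Weil bound in the following standard form. It follows from the one-variable case \cite{Wei48} on fixing all the variables but one.

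\begin{letterthm}\label{thm_Weil}
Let $R\in\F_Q(t_1,\ldots,t_\nu)$ have numerator and denominator of degree at most $E$, where $E$ is less than the characteristic.
\begin{enumerate}
\item If $\chi$ is a multiplicative character of $\F_Q$ of order $\Del$, and some absolutely irreducible polynomial occurs in $R$ with exponent not divisible by $\Del$, then $\sum_t\chi(R(t))\ll_{\nu,E}Q^{\nu-1/2}$.
\item If $\psi$ is a nontrivial additive character and $R$ is not constant, then $\sum_t\psi(R(t))\ll_{\nu,E}Q^{\nu-1/2}$.
\end{enumerate}
\end{letterthm}

The sums run over the $t\in\F_Q^\nu$ at which the summand is defined. Omitting a further hypersurface of bounded degree does not affect the bounds.

A \emph{kernel} over $\F_p$ is given by a closed subset $W\subset\A^N$ defined over $\F_p$, polynomials $A_0,A_1,A_2\in\F_p[w,t]$ on $\A^N\times\A^\nu$, a multiplicative character $\chi$ and an additive character $\psi$ of $\F_p$. Either character may be trivial. For each finite extension $\F_Q$ it defines the function
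\[
\Psi(w,t)=\chi\Big(\mathrm{N}_{\F_Q/\F_p}\frac{A_1}{A_2}\Big)\,\psi\Big(\mathrm{Tr}_{\F_Q/\F_p}\frac{A_0}{A_1A_2}\Big),\qquad w\in W(\F_Q),\ t\in\F_Q^\nu,
\]
taken to be $0$ where $A_1A_2=0$. The kernel has \emph{complexity} at most $E$ if $N$, $\nu$, the degrees of the $A_i$, and the number and degrees of the equations of $W$ are all at most $E$. The order of $\chi$ plays no role in this definition.

\begin{letterthm}\label{thm_strat}
Let $\Psi$ be a kernel over $\F_p$ of complexity at most $E$, and let $s\geq1$ be an integer. Suppose that there are real numbers $a,c$ such that for every finite extension $\F_Q$,
\[
\sum_{t\in\F_Q^\nu}\Big|\sum_{w\in W(\F_Q)}\Psi(w,t)\Big|^{2s}\leq cQ^a.
\]
Then for each integer $j$ there is a closed set $X_j\subset\A^\nu$ of dimension at most $a-sj$, the degrees of whose components have sum $O(1)$, such that
\[
\sum_{w\in W(\F_p)}\Psi(w,t)\ll p^{(j-1)/2}\qquad\text{for all }t\in\F_p^\nu\setminus X_j.
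\]
The implied constants depend at most on $E,s,c$.
\end{letterthm}

This is the version of Xu's theorem given by Fouvry, Kowalski, Michel and Sawin \cite[Theorem 2.4]{FKMS25}. We apply it to the direct image with compact supports, under $(w,t)\mapsto t$, of the rank one sheaf with trace function $\Psi$. This direct image is mixed of integral weights by \cite{Del80}, and its complexity in the sense of \cite{SFFK23} is $O_E(1)$ by the main results of that paper.

\subsection{A criterion for stratification}
Let $\Psi$ be a kernel and let $b,s\geq1$ be integers. We say that $\Psi$ is \emph{$(b,s)$-nondegenerate} if $\dim W\leq b$ and, over every $\F_Q$, the bound
\begin{equation}\label{nondeg}
U(w_1,\ldots,w_{2s}):=\sum_{t\in\F_Q^\nu}\prod_{l=1}^s\Psi(w_l,t)\overline{\Psi(w_{s+l},t)}\ll Q^{\nu-1/2}
\end{equation}
holds for all but $O(Q^{bs})$ tuples in $W(\F_Q)^{2s}$. For a collection $\{t\}=(t_1,\ldots,t_{2r})$ of points of $\Z^\nu$, define
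\begin{equation}\label{Sig_dfn}
\Sig(\{t\})=\sum_{w\in W(\F_p)}\prod_{i=1}^r\Psi(w,t_i)\overline{\Psi(w,t_{r+i})}.
\end{equation}

\begin{prop}\label{prop_strat}
Let $\Psi$ be $(b,s)$-nondegenerate, let $r\geq bs$, and let $1\leq K\leq p$ be an integer. For each $j\geq1$, the proportion of $\{t\}\in[1,K]^{2r\nu}$ with
\[
|\Sig(\{t\})|>Cp^{(b+j-1)/2}
\]
is at most $CK^{-js}$, and it is zero for $j>b$. Here $C$ depends only on $r$, the complexity, and the constants in the definition of nondegeneracy.
\end{prop}

\begin{proof}
Let $\Sig_Q$ denote the sum (\ref{Sig_dfn}) formed over $\F_Q$. Its summand is again a kernel of bounded complexity, with $2r\nu$ in place of $\nu$. Expand the power and interchange the summations. Since $\#W(\F_Q)\ll Q^b$, we get
\[
\sum_{\{t\}\in\F_Q^{2r\nu}}|\Sig_Q(\{t\})|^{2s}=\sum_{w_1,\ldots,w_{2s}}|U(w_1,\ldots,w_{2s})|^{2r}
\ll Q^{bs+2r\nu}+Q^{2bs+2r\nu-r}\ll Q^{bs+2r\nu}.
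\]
By Theorem \ref{thm_strat}, we have $\Sig(\{t\})\ll p^{(b+j-1)/2}$ outside a closed set of bounded degree and of dimension at most $2r\nu-js$. Such a set contains $O(K^{2r\nu-js})$ points of the cube, by \cite[Lemma 1.7]{Xu20}. The last assertion follows from the trivial bound $\Sig\ll p^b$.
\end{proof}

\subsection{Kernels formed from translates of $F$}\label{sec_translates}
For $\ubf=(\ubf_1,\ldots,\ubf_k)\in(\Z^n)^k$ and $\om\in\{0,1\}^k$, write $\om\cdot\ubf=\sum\om_i\ubf_i$ and $|\om|=\sum\om_i$. Define
\begin{equation}\label{Fu}
F_{\ubf}(\xbf)=\prod_{\om\in\{0,1\}^k}F(\xbf+\om\cdot\ubf)^{(-1)^{k-|\om|}}.
\end{equation}
A character modulo $p$ or $p^2$, evaluated at $F_\ubf$ or at its logarithmic derivative, is taken to be $0$ whenever $p$ divides one of the $F(\xbf+\om\cdot\ubf)$.

Let $p>D$ and let $F$ be $(\Del,p)$-admissible. Over $\overline{\F}_p$ write $F=c\prod_\al F_\al^{\mu_\al}$, with the $F_\al$ pairwise non-proportional irreducible forms. Each $V_\al=\{\vbf:\partial_\vbf F_\al=0\}$ is a proper subspace of $\overline{\F}_p^{\,n}$. We will use two facts.
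\begin{enumerate}
\item[(a)] The polynomials $F_\al(\xbf+\vbf)$ and $F_{\al'}(\xbf+\vbf')$ are proportional only if $\al=\al'$ and $\vbf-\vbf'\in V_\al$, as one sees from their two highest homogeneous parts. In that case they are equal, by Taylor's formula.
\item[(b)] By comparing degrees, $F_\al$ divides $\partial_\vbf F_\al$ only if $\vbf\in V_\al$.
\end{enumerate}
Let $\al=1,\ldots,\sigma$ index the factors with $\Del\nmid\mu_\al$. The space $V_1\cap\cdots\cap V_\sigma$ is Galois stable, so it is defined over $\F_p$, and translation by it fixes $F_0$. Admissibility therefore gives $\sigma\geq1$ and
\begin{equation}\label{V_zero}
V_1\cap\cdots\cap V_\sigma=\{0\}.
\end{equation}
We call $\ubf$ \emph{separated modulo $p$} if, for each $\al\leq\sigma$, the $2^k$ vectors $\om\cdot\ubf$ are distinct modulo $V_\al$.

\begin{lemma}\label{lemma_translates}
Let $p$ be sufficiently large in terms of $D,k,s$. Let $F$ be $(\Del,p)$-admissible and let $\ubf$ be separated modulo $p$.
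\begin{enumerate}
\item If $\chi$ is a character modulo $p$ of order $\Del$, then the kernel $\Psi(\zbf,\tbf)=\chi(F_\ubf(\zbf+\tbf))$, with $W=\A^n$, is $(n,s)$-nondegenerate.
\item The kernel $\Psi((\zbf,\vbf),\tbf)=e_p\big((\partial_\vbf\log F_\ubf)(\zbf+\tbf)\big)$, with $W=\A^{2n}$, is $(2n,s)$-nondegenerate.
\end{enumerate}
All constants depend only on $n,D,k,s$.
\end{lemma}

\begin{proof}
The \emph{type} of a tuple $(\zbf_1,\ldots,\zbf_{2s})$ is the record, for each $\al\leq\sigma$, of which congruences
\begin{equation}\label{type}
\zbf_l+\om\cdot\ubf\equiv\zbf_{l'}+\om'\cdot\ubf\pmod{V_\al}
\end{equation}
hold. There are $O(1)$ types, so we may fix one. Join $l$ to $l'$ when some congruence (\ref{type}) holds, and let $\gamma_\al$ be the number of components of the resulting graph $\Gamma_\al$ on $\{1,\ldots,2s\}$.

Put $V^{(\al)}=V_1\cap\cdots\cap V_\al$, with $V^{(0)}$ the whole space, and let $n_\al=\dim V^{(\al-1)}/V^{(\al)}$. Then $\sum n_\al=n$ by (\ref{V_zero}). The difference of two tuples of our type is constant modulo $V_\al$ on each component of $\Gamma_\al$. Filter the space of tuples with this property by requiring all entries to lie in $V^{(\al)}$. The $\al$-th graded piece has dimension at most $\gamma_\al n_\al$. Hence the number of tuples of our type over $\F_Q$ is at most
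\begin{equation}\label{z_count}
Q^{\sum_\al\gamma_\al n_\al}.
\end{equation}

In case (1), the sum (\ref{nondeg}) is a multiplicative character sum with argument $\prod_lF_\ubf(\zbf_l+\tbf)^{\pm1}$. If $l$ is an isolated vertex of $\Gamma_\al$, then (a) and separation show that $F_\al(\zbf_l+\tbf)$ occurs in this product with exponent $\pm\mu_\al$. Theorem \ref{thm_Weil} then gives (\ref{nondeg}). If there are no isolated vertices, then $\gamma_\al\leq s$ for all $\al$, and (\ref{z_count}) is at most $Q^{ns}$.

In case (2), Theorem \ref{thm_Weil} gives (\ref{nondeg}) unless
\[
R(\tbf)=\sum_l\pm(\partial_{\vbf_l}\log F_\ubf)(\zbf_l+\tbf)
\]
is constant. Suppose that it is. Fix $\al$, and choose a vertex $l$ in a component of $\Gamma_\al$. By (a), the terms of $R$ with denominator $F_\al(\zbf_l+\tbf)$ add up to
\[
\mu_\al\frac{\partial_\vbf F_\al}{F_\al}(\zbf_l+\tbf),\qquad\vbf=\sum\pm\vbf_{l'},
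\]
where the last sum is over the pairs $(l',\om')$ with $\zbf_{l'}+\om'\cdot\ubf\equiv\zbf_l\pmod{V_\al}$. Each such $l'$ lies in the chosen component and, by separation, occurs only once. Moreover $l$ itself occurs. Since $R$ has no pole, (b) gives $\vbf\in V_\al$.

Thus $(\vbf_1,\ldots,\vbf_{2s})$ satisfies $\gamma_\al$ nontrivial linear relations modulo $V_\al$. They have disjoint supports and depend only on the type. The same filtration shows that there are at most $Q^{\sum_\al(2s-\gamma_\al)n_\al}$ such tuples. Multiplying by (\ref{z_count}) gives $Q^{2ns}$, as required.
\end{proof}

\subsection{Kernels formed from polynomials in one variable}
Let $\mu_1,\ldots,\mu_\ell$ be positive integers with sum $D_1<p$. Identify $\A^{D_1}$ with the space of monic polynomials of degree $D_1$. Those of the shape
\begin{equation}\label{shape}
w(t)=\prod_{i=1}^\ell(t-\xi_i)^{\mu_i}
\end{equation}
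form a closed subset, since they are the image of a finite map. For such $w$ let
\[
\Dcal(w)=\det\Big(\sum_i\mu_i\xi_i^{j+j'}\Big)_{0\leq j,j'<\ell}=\mu_1\cdots\mu_\ell\prod_{i<i'}(\xi_i-\xi_{i'})^2.
\]
By Newton's identities, $\Dcal$ is a polynomial in the coefficients of $w$. It is nonzero exactly when the $\xi_i$ are distinct.

\begin{lemma}\label{lemma_polys}
Let $W$ be a closed set of polynomials of the shape (\ref{shape}), defined over $\F_p$ and of dimension $b\geq1$. Let $\chi$ be a character modulo $p$ whose order divides none of the $\mu_i$. Then the kernel $\Psi(w,t)=\chi(\Dcal(w)w(t))$ is $(b,s)$-nondegenerate for every $s$, with constants depending only on $s$ and the complexity.
\end{lemma}

\begin{proof}
We may suppose that every $\Dcal(w_l)$ is nonzero. If some $w_l$ has a root that is not a root of any other $w_{l'}$, then Theorem \ref{thm_Weil} gives (\ref{nondeg}). The remaining tuples lie in the closed set $Z\subset W^{2s}$ on which $w_l$ divides $\prod_{l'\neq l}w_{l'}^{D_1}$ for every $l$. This set is defined by boundedly many equations of bounded degree, so it suffices to prove that $\dim Z\leq bs$.

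Take a generic point $(w_1,\ldots,w_{2s})$ of a component of $Z$. Among the roots of all the $w_l$, choose a maximal algebraically independent set. Its cardinality is the dimension of the component. At most $b$ of its members are roots of a given $w_l$, because $\dim W=b$. Each member is a root of at least two of the $w_l$. Hence there are at most $2sb/2$ members.
\end{proof}

\section{Removal of the additive component and the small primes}\label{sec_diff}

We begin with the $p$-adic behavior of the function (\ref{Fu}).

\begin{lemma}\label{lemma_Taylor}
Let $p$ be any prime and let $k,l\geq1$. Let $\xbf,\hbf_1,\ldots,\hbf_k\in\Z^n$ with $p\nmid F(\xbf)$, let $a_1,\ldots,a_k$ be multiples of $p^l$, and put $\ubf_i=a_i\hbf_i$. Then in $\Z_p$,
\[
F_\ubf(\xbf)\equiv1+a_1\cdots a_k\,(\partial_{\hbf_1}\cdots\partial_{\hbf_k}\log F)(\xbf)\pmod{p^la_1\cdots a_k}.
\]
\end{lemma}

\begin{proof}
Replace the $a_i$ by indeterminates $\tau_i$. Then $F_\ubf(\xbf)$ becomes an element of $\Z_p[[\tau_1,\ldots,\tau_k]]$ that equals $1$ when any one $\tau_i$ is set to $0$. It therefore has the form $1+\tau_1\cdots\tau_kR(\tau)$, where $R$ has coefficients in $\Z_p$. The value $R(0)$ is the coefficient of $\tau_1\cdots\tau_k$ in the logarithm of this series. Only the factor with $\om=(1,\ldots,1)$ contributes to it, and it contributes the stated derivative. Now substitute $\tau_i=a_i$.
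\end{proof}

Let $\Ccal$ denote complex conjugation. Suppose that $\phi,\phi_1,\ldots,\phi_k$ are functions on a product of $k$ finite sets, where $|\phi_i|\leq1$ and $\phi_i$ is independent of the $i$-th variable. Then $k$ applications of the Cauchy--Schwarz inequality give the well-known box norm inequality (compare \cite{Gow01})
\begin{equation}\label{box}
\big|\E_y\,\phi(y)\phi_1(y)\cdots\phi_k(y)\big|^{2^k}\leq\E_{y^0,y^1}\prod_{\om\in\{0,1\}^k}\Ccal^{k-|\om|}\phi(y_1^{\om_1},\ldots,y_k^{\om_k}).
\end{equation}
For a complex-valued function $f$ on $\Z^n$, put
\[
f_\ubf(\xbf)=\prod_{\om\in\{0,1\}^k}\Ccal^{k-|\om|}f(\xbf+\om\cdot\ubf).
\]
Given an integer $L\geq1$, let $\E_\hbf$ denote the average over $\hbf=(\hbf_1,\ldots,\hbf_k)=\hbf^1-\hbf^0$, where $\hbf^0,\hbf^1$ are independent and uniform in $[1,L]^{nk}$.

\begin{lemma}\label{lemma_diff}
Let $\Bcal\subset\Z^n$ be a cube of side $H$, and let $k\geq d+1$. Let $\chi_1$ be a Dirichlet character modulo $q_1$, and let $a_1,\ldots,a_k$ be positive integers with $q_1\mid a_1\cdots a_k$. Then for every $f$ with $|f|\leq1$, and with $\ubf_i=a_i\hbf_i$,
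\[
\big|\E_{\xbf\in\Bcal}\,e(g(\xbf))\chi_1(F(\xbf))f(\xbf)\big|^{2^k}\ll_{n,k}\big|\E_\hbf\E_{\xbf\in\Bcal}\,f_\ubf(\xbf)\big|+\frac{L\max_ia_i}{H}.
\]
\end{lemma}

\begin{proof}
Put $\Phi=e(g)\chi_1(F)$ and fix $\xbf$. We claim that $\Phi(\xbf+\sum a_i\ybf_i)$, as a function of $\ybf_1,\ldots,\ybf_k\in\Z^n$, is a product of functions bounded by $1$, each independent of some $\ybf_i$. This holds for the factor $e(g)$, since no monomial of degree at most $d$ involves all $k$ of the $\ybf_i$.

Next let $\chi'$ be the component of $\chi_1$ modulo $p^v$, where $p^v\,\|\,q_1$. Put $I=\{i:p\mid a_i\}$, so that $p^v\mid\prod_{i\in I}a_i$, and put $\xbf'=\xbf+\sum_{i\notin I}a_i\ybf_i$. Then
\[
\chi'\Big(F\big(\xbf'+\sum_{i\in I}a_i\ybf_i\big)\Big)=\prod_{J\subsetneq I}\Ccal^{|I|-|J|+1}\chi'\Big(F\big(\xbf'+\sum_{i\in J}a_i\ybf_i\big)\Big).
\]
Indeed, both sides vanish if $p\mid F(\xbf')$, and otherwise this follows from Lemma \ref{lemma_Taylor} applied to the indices in $I$. Each factor on the right omits some $\ybf_i$, which proves the claim.

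Let $\theta=L\max_ia_i/H$; we may assume that $\theta\leq1$. Translating $\Bcal$ gives
\[
\E_{\xbf\in\Bcal}(\Phi f)(\xbf)=\E_{\xbf\in\Bcal}\,\E_{\ybf\in[1,L]^{nk}}(\Phi f)\Big(\xbf+\sum a_i\ybf_i\Big)+O(\theta).
\]
Apply H\"older's inequality in $\xbf$, and then the claim and (\ref{box}). The $2^k$-th power of the absolute value of the main term is at most
\[
\E_{\xbf\in\Bcal}\,\E_{\hbf^0,\hbf^1}f_\ubf\Big(\xbf+\sum a_i\hbf_i^0\Big).
\]
Translating $\Bcal$ back costs a further $O(\theta)$.
\end{proof}

\section{The Burgess argument for the large primes}\label{sec_large}

\subsection{Choice of parameters}
We now begin the proof of Theorem \ref{thm_all}. We may assume that $\kappa\leq1$ and that $q$ is large. Put $\Bcal=(\Nbf,\Nbf+\Hbf]$ and $S=H^{-n}S(F,g;\Nbf,\Hbf)$, and set
\[
\eta=\kappa/8,\qquad k=d+1+\lceil1/\eta\rceil,\qquad Y=Hq^{-4\eta}.
\]
Then $Y\geq\Hcal_n(q)q^{4\eta}$. It suffices to prove that $|S|^{2^k}\ll q^{-\del'}$ for some $\del'=\del'(n,d,\kappa)>0$.

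If a positive integer $a\leq q$ has no prime factor exceeding $P\geq1$, then it has a factorization
\begin{equation}\label{factor}
a=a_1\cdots a_k,\qquad a_i\leq Pq^\eta.
\end{equation}
To see this, multiply its prime factors together one at a time, and start a new factor whenever the current product exceeds $q^\eta$. At most $1/\eta+1$ factors are needed, and the remaining $a_i$ are taken to be $1$.

In this section we suppose that $P_1>Y$. Each of the three expressions in (\ref{H_dfn}) is at least $P_3$, since $2\be_n+1/(n+1)=1$. Thus $P_3\leq Y$, and the number $j$ of prime factors exceeding $Y$, counted with multiplicity, is $1$ or $2$. Put
\[
q_0=P_1\cdots P_j,\qquad q_1=q/q_0,\qquad P=P_{j+1}.
\]
Then $(q_0,q_1)=1$, and $q_0$ is a prime, the square of a prime, or a product of two distinct primes. We claim that
\begin{equation}\label{H_large}
H^{n+1}\geq q_0^{n/2}Pq^{(n+1)\kappa}.
\end{equation}
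If $j=2$, the first two expressions in (\ref{H_dfn}) exceed $Y$, so $\Hcal_n(q)$ equals the third. If $j=1$, it equals the second or the third, and both are at least $(P_1^{n/2}P_2)^{1/(n+1)}$ because $n\geq2$. This proves (\ref{H_large}).

\subsection{Differencing along multiples of the Burgess variable}
Write $\chi=\chi_0\chi_1$ according to the factorization $q=q_0q_1$, and let $f=\chi_0(F)$. Factor $q_1$ as in (\ref{factor}), put $\ubf_i=a_i\hbf_i$, and set
\[
L=\lceil q^\eta\rceil,\qquad\Lam=\lfloor Y/P\rfloor\geq1.
\]
Every prime factor of $q_0$ exceeds both $L$ and $\Lam$. For each $\lam\in[1,\Lam]$, apply Lemma \ref{lemma_diff} with $\lam a_i$ in place of $a_i$. The error term is $O(\Lam Pq^{2\eta}/H)=O(q^{-2\eta})$.

Let $\bar\lam$ be the inverse of $\lam$ modulo $q_0$. Since $f(\lam\zbf)=\chi_0(\lam)^Df(\zbf)$, and half of the factors in $f_{\lam\ubf}$ are conjugated, we have
\[
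f_{\lam\ubf}(\xbf+\lam\tbf)=f_\ubf(\bar\lam\xbf+\tbf).
\]
We translate $\Bcal$ by $\lam\tbf$ with $\tbf\in[1,L]^n$, which again costs $O(q^{-2\eta})$, and we average over $\tbf$ and $\lam$. This gives
\begin{equation}\label{after_diff}
|S|^{2^k}\ll\E_\hbf\sum_{\zbf\bmod q_0}\rho(\zbf)T_\ubf(\zbf)+q^{-2\eta},\qquad T_\ubf(\zbf)=\big|\E_{\tbf\in[1,L]^n}f_\ubf(\zbf+\tbf)\big|.
\end{equation}
Here $\rho(\zbf)$ is the proportion of pairs $(\xbf,\lam)\in\Bcal\times[1,\Lam]$ with $\bar\lam\xbf\equiv\zbf\pmod{q_0}$. By H\"older's inequality, for every $r\geq1$,
\begin{equation}\label{Holder}
\Big(\sum_\zbf\rho(\zbf)T_\ubf(\zbf)\Big)^{2r}\leq\Big(\sum_\zbf\rho(\zbf)^2\Big)\Big(\sum_\zbf T_\ubf(\zbf)^{2r}\Big).
\end{equation}

\subsection{Counting coincidences}
The following count is a standard part of the Burgess method.

\begin{lemma}\label{lemma_count}
Let $I$ be an interval of at most $2H$ integers, let $1\leq\Lam\leq H$, and let $m\geq1$. Then
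\[
\sum_{1\leq\lam,\lam'\leq\Lam}\max_c\#\{(x,x')\in I^2:\lam'x-\lam x'\equiv c\ (\mathrm{mod}\ m)\}\ll H\Lam\Big(1+\frac{H\Lam}m\Big)\log(2\Lam).
\]
\end{lemma}

\begin{proof}
For fixed $\lam,\lam'$, the integer $\lam'x-\lam x'$ lies in an interval of length $O(H\Lam)$. So it takes $O(1+H\Lam/m)$ values in a given residue class. Each value is taken $O(H(\lam,\lam')/\max(\lam,\lam'))$ times. Finally, $\sum_{\lam\leq\lam'}(\lam,\lam')/\lam'$ is at most the number of divisors of $\lam'$, and these numbers have sum $O(\Lam\log(2\Lam))$.
\end{proof}

To count the solutions of $\lam'\xbf\equiv\lam\xbf'\pmod{q_0}$, we apply the lemma to the first coordinate. In each other coordinate, $x_i$ determines $x_i'$ modulo $q_0$. Hence
\[
\sum_\zbf\rho(\zbf)^2\ll\Big(\frac1{H\Lam}+\frac1{q_0}\Big)\Big(\frac1H+\frac1{q_0}\Big)^{n-1}\log q.
\]
If $H\Lam\leq q_0$, this is $O(H^{-n}\Lam^{-1}\log q)$, and (\ref{H_large}) gives $H^n\Lam\gg q_0^{n/2}q^\kappa$. Otherwise $H>q_0^{1/2}$, and it is $O(q_0^{-(n+1)/2}\log q)$. Since $q_0>q^{4\eta}$, in both cases
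\begin{equation}\label{rho_bound}
\sum_\zbf\rho(\zbf)^2\ll q_0^{-n/2}q^{-\eta}.
\end{equation}

\subsection{The moment}
Take $s=\lceil1/\eta\rceil$ and $r=2ns$, so that $L^s\geq q$. Suppose that $\ubf$ is separated modulo each prime factor of $q_0$. We claim that
\begin{equation}\label{moment}
\sum_{\zbf\bmod q_0}T_\ubf(\zbf)^{2r}\ll q_0^{n/2}.
\end{equation}
Expand the power and use the Chinese remainder theorem. The left side becomes the average over $\{\tbf\}\in[1,L]^{2rn}$ of $\prod_{p^v\|q_0}\Sig_p(\{\tbf\})$, where
\[
\Sig_p(\{\tbf\})=\sum_{\zbf\bmod p^v}\chi_p(R(\zbf)),\qquad R(\zbf)=\prod_{i=1}^r\frac{F_\ubf(\zbf+\tbf_i)}{F_\ubf(\zbf+\tbf_{r+i})}.
\]
If $v=1$, this is the sum (\ref{Sig_dfn}) for the first kernel of Lemma \ref{lemma_translates}. If $v=2$, then $\chi_p(1+py)=e_p(cy)$ with $p\nmid c$, because $\chi_p$ is primitive. Thus
\[
\chi_p(R(\zbf+p\vbf))=\chi_p(R(\zbf))\,e_p\big(c\,(\partial_\vbf\log R)(\zbf)\big).
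\]
The sum of the last factor over $\vbf\in\F_p^n$ is $0$ or $p^n$, and does not depend on $c$. Therefore
\[
|\Sig_p(\{\tbf\})|\leq\sum_{\zbf,\vbf\in\F_p^n}e_p\big((\partial_\vbf\log R)(\zbf)\big),
\]
and this is the sum (\ref{Sig_dfn}) for the second kernel of Lemma \ref{lemma_translates}.

In either case Proposition \ref{prop_strat} applies with $b=vn$ and $K=L$. It gives
\[
\E_{\{\tbf\}}|\Sig_p(\{\tbf\})|^2\ll\sum_{i=0}^{vn}p^{vn+i}L^{-is}\ll p^{vn}.
\]
At most two primes divide $q_0$, so (\ref{moment}) follows from the Cauchy--Schwarz inequality.

It remains to consider the $\hbf$ for which $\ubf$ is not separated modulo some $p\mid q_0$. The $a_i$ are prime to $p$, and each $V_\al\cap\F_p^n$ is a proper subspace of $\F_p^n$. So these $\hbf$ lie on $O(1)$ hyperplanes modulo $p$, and they have probability $O(1/L)$. Combining (\ref{after_diff}), (\ref{Holder}), (\ref{rho_bound}) and (\ref{moment}), we obtain
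\[
|S|^{2^k}\ll q^{-\eta/(2r)}+q^{-\eta}.
\]
This proves Theorem \ref{thm_all} when $P_1>Y$.

\section{Concluding arguments for Theorem \ref{thm_all}}\label{sec_smooth}

Suppose now that $P_1\leq Y$. Here we adapt the arguments of \cite{GraRin90} and \cite{Pos56}. We will choose a divisor $m$ of $q$ and a factorization $q/m=a_1\cdots a_k$. Let $q_0$ now be the largest divisor of $q$ composed of primes dividing $m$, let $q_1=q/q_0$, and write $\chi=\chi_0\chi_1$ accordingly. Since $q_1\mid a_1\cdots a_k$, Lemma \ref{lemma_diff} with $f=\chi_0(F)$ gives
\begin{equation}\label{smooth_start}
|S|^{2^k}\ll\big|\E_\hbf\E_{\xbf\in\Bcal}f_\ubf(\xbf)\big|+\frac{L\max_ia_i}H.
\end{equation}
The choice of $m$ depends on the size of $\rad(q)=\prod_{p\mid q}p$. Put $\eta'=\eta/k$.

\subsection{The case $\rad(q)\geq q^{\eta'}$}
Let $C_0\geq p_0$ be large in terms of $D$ and $k$. The primes $p\mid q$ with $p>C_0$ have product at least $q^{\eta'/2}$. If one of them is at least $q^{\eta'/2}$, let $m$ be that prime. Otherwise let $m\in[q^{\eta'/2},q^{\eta'}]$ be a product of distinct such primes. In both cases $m\leq Y$. Factor $q/m$ by (\ref{factor}) with $P=Y$, and take $L=\lceil q^\eta\rceil$. The last term of (\ref{smooth_start}) is then $O(q^{-2\eta})$.

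We have $f_\ubf=\prod_{p\mid m}f^{(p)}_\ubf$, where $f^{(p)}=\chi_p(F)$. Fix $p\mid m$, with $p^v\,\|\,q$, and let $I=\{i:p\mid a_i\}$. Let $F_1,\mu_1,V_1$ be as in \S\ref{sec_translates}. Call $\hbf$ \emph{good at $p$} if $\hbf_i\notin V_1$ for each $i\in I$, and $\om\cdot\ubf\notin V_1$ for each nonzero $\om\in\{0,1\}^k$ that vanishes on $I$. The other $\hbf$ lie on $O(1)$ hyperplanes modulo $p$. We claim that $f_\ubf^{(p)}$ is periodic modulo $p$, and that its mean is $O(p^{-1/2})$ when $\hbf$ is good at $p$.

If $v=1$, then $I$ is empty and the periodicity is clear. For good $\hbf$, fact (a) of \S\ref{sec_translates} shows that $F_1$ occurs in $F_\ubf$ with exponent $\pm\mu_1$. The claim follows from Theorem \ref{thm_Weil}(1).

If $v\geq2$, then $p^{v-1}\,\|\,\prod_{i\in I}a_i$, and $y\mapsto\chi_p(1+p^{v-1}y)$ is a nontrivial additive character modulo $p$. Lemma \ref{lemma_Taylor}, applied to the indices in $I$, gives a constant $c$ prime to $p$ such that
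\[
f_\ubf^{(p)}(\xbf)=e_p\Big(c\sum_{\om|_I=0}\pm R(\xbf+\om\cdot\ubf)\Big),\qquad R=\Big(\prod_{i\in I}\partial_{\hbf_i}\Big)\log F.
\]
This holds unless $p$ divides some $F(\xbf+\om\cdot\ubf)$, in which case the left side is $0$. The periodicity follows. Over $\overline{\F}_p$, the function $R$ equals
\[
\pm(|I|-1)!\,\mu_1\,F_1^{-|I|}\prod_{i\in I}\partial_{\hbf_i}F_1
\]
plus terms whose pole along $F_1=0$ has smaller order. For good $\hbf$, fact (b) shows that $R$ does have a pole along $F_1=0$, and fact (a) shows that its other translates in the sum do not. The claim now follows from Theorem \ref{thm_Weil}(2).

By periodicity, $\E_{\xbf\in\Bcal}f_\ubf(\xbf)$ equals the product of these local means, up to an error $O(m/H)=O(q^{-4\eta})$. If $m\leq L$, each residue class of $\hbf$ modulo $m$ has probability at most $(2/m)^{nk}$. The Chinese remainder theorem then bounds the average over $\hbf$ of the absolute value of the product by
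\[
\ll\prod_{p\mid m}Cp^{-1/2}\ll m^{-1/3}.
\]
If $m>L$, then $m$ is prime and this average is $O(m^{-1/2}+L^{-1})$. In either case (\ref{smooth_start}) gives $|S|^{2^k}\ll q^{-\eta'/6}$.

\subsection{The case $\rad(q)<q^{\eta'}$}
Write $q=m^{k+1}q'$ with $m$ as large as possible. Then $q'\leq\rad(q)^k\leq q^\eta$, and so
\[
q^{1/(2k+2)}\leq m\leq q^\eta.
\]
Take $a_1=\cdots=a_{k-1}=m$, $a_k=mq'$ and $L=m$. Then $\hbf$ is uniformly distributed modulo $m$. Since $H\geq q^{8\eta}$, the last term of (\ref{smooth_start}) is at most $q^{-5\eta}$.

Because $q_0\mid(q/m)^2$ and $\chi_0$ is primitive, we have $\chi_0(1+(q/m)y)=e_m(cy)$ for some $c$ prime to $m$. Fix $\xbf$. If $(F(\xbf),m)>1$, then $f_\ubf(\xbf)=0$. Otherwise Lemma \ref{lemma_Taylor}, applied for each $p^l\,\|\,m$, gives
\[
f_\ubf(\xbf)=e_m(c\,B(\hbf_1,\ldots,\hbf_k)),\qquad B(\hbf_1,\ldots,\hbf_k)=(\partial_{\hbf_1}\cdots\partial_{\hbf_k}\log F)(\xbf).
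\]
Here $B$ is a multilinear form modulo $m$. The identity $F(\xbf+\tau\xbf)=(1+\tau)^DF(\xbf)$ shows that
\[
B(\xbf,\ldots,\xbf)=A,\qquad A=(-1)^{k-1}(k-1)!\,D.
\]
Replace each $\hbf_i$ by $\hbf_i+\tau_i\xbf$, and average over all $\tau_i$ modulo $m$. The form $B$ becomes $A\tau_1\cdots\tau_k$ plus terms that each omit some $\tau_i$. By (\ref{box}),
\[
\big|\E_\hbf f_\ubf(\xbf)\big|^{2^k}\leq\E_{\tau_1,\ldots,\tau_k}e_m(cA\tau_1\cdots\tau_k).
\]
The right side is the probability that $m'=m/(m,A)$ divides $\tau_2\cdots\tau_k$. When this happens, there is a factorization $m'=m_2\cdots m_k$ with $m_i\mid\tau_i$. Each factorization accounts for probability $1/m'$, so the divisor bound shows that the total is $O(m^{-1/2})$. Thus (\ref{smooth_start}) gives $|S|^{2^k}\ll m^{-2^{-k-1}}+q^{-5\eta}$.

In all three cases the exponent saved depends only on $n,d,\kappa$. This completes the proof of Theorem \ref{thm_all}. \qed

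\section{The explicit bound for prime moduli}\label{sec_prime}

We deduce Theorem \ref{thm_prime} from a more general estimate, in which only the first variable has to run over an interval.

\begin{prop}\label{prop_prime}
Let $q,\chi,F,b,r$ and $\Xi\geq1$ be as in Theorem \ref{thm_prime}. Let $I$ be an interval of $H_1$ integers, where
\[
q^{1/(2\Xi)}\leq H_1\leq q^{1/2+1/(4\Xi)}.
\]
Let $\Ycal\subset\F_q^{n-1}$ be a product of sets of sizes $H_2,\ldots,H_n\geq1$, and let $\Pi$ be the product of the $b-1$ smallest of these $n-1$ sizes. Put $H_{\min}=\min_{1\leq i\leq n}H_i$. For each $\ybf\in\Ycal$, let $g_\ybf$ be a real polynomial in one variable of degree at most $d$. Then
\[
\sum_{\ybf\in\Ycal}\Big|\sum_{x\in I}e(g_\ybf(x))\chi(F(x,\ybf))\Big|\ll_{n,d,D,r,\ep}\|\Hbf\|\bigg\{q^\ep\Big(\frac{q^{b/2+1/(2\Xi)}}{H_1^2\,\Pi}\Big)^{\frac1{2r}}+\frac1{H_{\min}}\bigg\}.
\]
\end{prop}

For a cube we have $H_1^2\Pi=H^{b+1}$. The term $1/H$ can then be dropped, since $2r\geq b+1$. This gives (\ref{prime_ineq}) for $H\geq q^{1/(2\Xi)}$, and for smaller $H$ that bound is trivial. So Theorem \ref{thm_prime} follows from the proposition.

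In proving the proposition we may assume that $q>D$. A hypersurface of bounded degree contains $O(\|\Hbf\|/H_{\min})$ points of $I\times\Ycal$. We may therefore replace $F$ by $F_0$, and discard the $\ybf$ on any hypersurface of bounded degree.

\subsection{The variety of restrictions}
Let $G$ be the product of the distinct irreducible factors of $F=F_0$. The resultant of $G$ and $\partial G/\partial x_1$ with respect to $x_1$ is a nonzero form in $\ybf$, and we restrict to the $\ybf$ at which it does not vanish. For these $\ybf$, the polynomial $F(\cdot,\ybf)$ has degree $D_1$ and distinct roots $\xi_1(\ybf),\ldots,\xi_\ell(\ybf)$. Their multiplicities $\mu_i<\Del$ do not depend on $\ybf$.

Let $\pi(x,\ybf)\in\A^{D_1}$ be the monic polynomial in $t$ proportional to $F(x+t,\ybf)$. Let $W$ be the Zariski closure of the image of $\pi$. By (\ref{b_dfn}), $W$ is an irreducible variety of dimension $b$. It has bounded degree by B\'ezout's theorem, so it is defined over $\F_q$ by boundedly many equations of bounded degree. Its points have the shape (\ref{shape}), and $\Dcal$ does not vanish on the image of $\pi$. Let $\Psi$ be the kernel of Lemma \ref{lemma_polys}.

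The mean of the roots, $\bar\xi(\ybf)=D_1^{-1}\sum\mu_i\xi_i(\ybf)$, is a rational function of $\ybf$. Put $\pi_0(\ybf)=\pi(\bar\xi(\ybf),\ybf)$; this is the polynomial with roots $\xi_i(\ybf)-\bar\xi(\ybf)$. The coefficients of $\pi$ generate the same field as $x-\bar\xi(\ybf)$ together with the coefficients of $\pi_0$. Hence the coefficients of $\pi_0$ generate a field of transcendence degree $b-1$.

Choose a transcendence basis of $\F_q(\ybf)$ consisting of $b-1$ of these coefficients and $n-b$ of the coordinates of $\ybf$. Each remaining coordinate satisfies a nonzero polynomial relation with the members of this basis. Counting monomials shows that the relation may be taken to have bounded degree. Its leading coefficient in the given coordinate is a nonzero rational function of $\ybf$ of bounded degree, and we discard its zeros. Let $\Ycal'\subset\Ycal$ be the set that remains. A point of $\Ycal'$ is determined, up to $O(1)$ choices, by $\pi_0(\ybf)$ and the $n-b$ chosen coordinates. So for every polynomial $w$,
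\begin{equation}\label{fiber}
\#\{\ybf\in\Ycal':\pi_0(\ybf)=w\}\ll|\Ycal|/\Pi.
\end{equation}

\subsection{Shifting the first variable}
Put $K=\lceil q^{1/(2\Xi)}\rceil$ and $\Lam=\lfloor H_1/K\rfloor$. Then $\Lam\geq1$ and $H_1\Lam\leq q$. Write $I=(N_1,N_1+H_1]$, and let $I'=(N_1-H_1,N_1+H_1]$. For any function $\phi$ and any $\lam\in[1,\Lam]$,
\[
\sum_{x\in I}\phi(x)=\frac1K\sum_{x\in I'}\ \sum_{\substack{1\leq t\leq K\\x+\lam t\in I}}\phi(x+\lam t).
\]
Since $F$ is a form, $F(x+\lam t,\ybf)$ is a nonzero constant multiple of $\pi(\bar\lam x,\bar\lam\ybf)$. For $w\in W(\F_q)$, define
\[
T(w)=\max_J\sup_{\theta\in\R^d}\Big|\sum_{t\in J}e(\theta_1t+\cdots+\theta_dt^d)\Psi(w,t)\Big|,
\]
where $J$ runs over the subintervals of $[1,K]$. Let $\mathcal{A}(w)$ count the triples $(x,\ybf,\lam)\in I'\times\Ycal'\times[1,\Lam]$ with $\pi(\bar\lam x,\bar\lam\ybf)=w$. Average over $\lam$ and apply H\"older's inequality. The contribution of $\Ycal'$ to the sum in the proposition is at most
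\begin{equation}\label{Holder_prime}
\frac1{K\Lam}\sum_w\mathcal{A}(w)T(w)\leq\frac1{K\Lam}\Big(\sum_w\mathcal{A}(w)\Big)^{1-\frac1r}\Big(\sum_w\mathcal{A}(w)^2\Big)^{\frac1{2r}}\Big(\sum_wT(w)^{2r}\Big)^{\frac1{2r}}.
\end{equation}

Clearly $\sum\mathcal{A}(w)\leq2H_1\Lam|\Ycal|$. The roots of $\pi(\bar\lam x,\bar\lam\ybf)$ are the $\bar\lam(\xi_i(\ybf)-x)$. Suppose that $(x,\ybf,\lam)$ and $(x',\ybf',\lam')$ give the same $w$. Comparing the means of the roots gives
\[
\lam'x-\lam x'\equiv\lam'\bar\xi(\ybf)-\lam\bar\xi(\ybf')\pmod q.
\]
After subtracting the means, we also see that $\pi_0(\ybf')$ is determined by $\ybf,\lam,\lam'$. We count the $\ybf'$ by (\ref{fiber}), and then the $x,x',\lam,\lam'$ by Lemma \ref{lemma_count}. This yields
\begin{equation}\label{A_bound}
\sum_w\mathcal{A}(w)^2\ll\frac{|\Ycal|^2}\Pi H_1\Lam\log q.
\end{equation}

\subsection{Evaluation of the additive component}
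Let
\[
P_w(\theta)=\sum_{t=1}^Ke(\theta_1t+\cdots+\theta_dt^d)\Psi(w,t).
\]
The sum over a subinterval $J$ is the convolution of $P_w$, in the variable $\theta_1$, with a Dirichlet kernel. Hence $T(w)\ll\log(2K)\sup|P_w|$. The trigonometric polynomial $P_w^r$ has at most $\prod_{j\leq d}(rK^j)=r^dK^{M_1}$ frequencies. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\sup|P_w|^{2r}\leq r^dK^{M_1}\int_{[0,1]^d}|P_w(\theta)|^{2r}\,d\theta.
\]
Summing over $w\in W(\F_q)$, we obtain
\[
\sum_wT(w)^{2r}\ll q^\ep K^{M_1}\sum_{\{t\}\in\mathcal{V}}|\Sig(\{t\})|,
\]
where $\mathcal{V}\subset[1,K]^{2r}$ is the set of solutions of
\[
t_1^j+\cdots+t_r^j=t_{r+1}^j+\cdots+t_{2r}^j,\qquad1\leq j\leq d.
\]
As $r\geq M_1$, the Vinogradov Mean Value Theorem \cite{BDG16,Woo16,Woo19} gives $|\mathcal{V}|\ll K^{2r-M_1+\ep}$. We use this for the collections with $|\Sig|\leq Cq^{b/2}$. For the others we use Lemma \ref{lemma_polys} and Proposition \ref{prop_strat}, with $s=\lfloor r/b\rfloor=\Xi+M_1$. Since $q^{1/2}\leq K^\Xi$, the result is
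\begin{equation}\label{T_bound}
\sum_wT(w)^{2r}\ll q^{2\ep}K^{2r}q^{b/2}\Big(1+\sum_{j=1}^bq^{j/2}K^{M_1-js}\Big)\ll q^{2\ep}K^{2r}q^{b/2}.
\end{equation}
By (\ref{A_bound}) and (\ref{T_bound}), the right side of (\ref{Holder_prime}) is
\[
\ll q^{2\ep}H_1|\Ycal|\Big(\frac{q^{b/2}}{H_1\Lam\,\Pi}\Big)^{\frac1{2r}}.
\]
Finally $\Lam\gg H_1q^{-1/(2\Xi)}$, and $\ep$ is arbitrary. This proves Proposition \ref{prop_prime}. \qed

\subsection{Quantification of the strength of Theorem \ref{thm_prime}}\label{sec_quant}
Let $H=q^{\be_b+\kappa}\leq q^{1/2}$. Then (\ref{prime_ineq}) has the form $H^nq^{-\del+\ep}$, with
\[
\del=\frac1{2r}\Big((b+1)\kappa-\frac1{2\Xi}\Big).
\]
The choice $\Xi=\lceil1/((b+1)\kappa)\rceil$ and $r=b(\Xi+M_1)$ gives
\[
\del\geq\frac{(b+1)^2\kappa^2}{4b\big(1+(b+1)(M_1+1)\kappa\big)}.
\]
At $H=q^{1/2}$ the same choice gives
\[
\del=\frac1{8b(M_1+2)}\geq\frac1{4n(d^2+d+4)}.
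\]
At this length the saving in (\ref{Pierce}) is less than $1/(4(n-1)M)$, which has order $d^{-n-1}$ for fixed $n$.

We can also compare the two bounds for the same $r$, when $H\leq q^{1/2}$. If $b<n$, then (\ref{prime_ineq}) is always the stronger. If $b=n$, it is the stronger when $\Xi>\Theta-M$, which holds for all $r\leq n(n-1)(M-M_1-1)$. For $b=n$ and $\kappa\to0$ with $d$ fixed, the saving in (\ref{Pierce}) remains larger than ours by the factor $n/(n-1)$.

Lastly we verify (\ref{unequal}). Let $F$ be admissible, let all $H_i\leq q^{1/2}$, and suppose that $\|\Hbf\|H_{\max}\geq q^{n/2+\kappa}$. Then $H_{\min}\geq q^\kappa$. Since $F_0$ involves every variable, we may number the variables so that $H_1=H_{\max}$. We then have
\[
H_1^2\,\Pi\geq\|\Hbf\|H_{\max}\,q^{-(n-b)/2}\geq q^{b/2+\kappa}.
\]
Proposition \ref{prop_prime} with $\Xi\geq1/\kappa$ now saves a power of $q$.

\end{document}
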